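\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\aaf}{\mathfrak a}
\newcommand{\Mmc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\xx}{\underline{x}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The Residue Field of a Monomial Ring]
{On the Multigraded Betti Numbers of the Residue Field of a Monomial Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a monomial ring over a field $k$. J\"ollenbeck conjectured that
$\Tor^A(k,k)$ is, as a multigraded vector space, the tensor product of an
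exterior algebra and a partially commutative algebra read off from the Taylor
resolution. He proved this for Koszul algebras and for certain algebras whose
Koszul homology is an M-ring. The general case was later obtained from
Berglund's work on minimal models. We give a short direct proof for all
monomial ideals without linear generators, over every field. In the bar
construction of the Taylor resolution, the basis elements other than certain
normal words span an acyclic subcomplex, and the K\"unneth formula computes the
homology of the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $S=k[x_1,\dots,x_n]$, and $A=S/\aaf$, where $\aaf$ is a
monomial ideal whose set $G$ of minimal generators consists of monomials of
degree at least two. We are interested in the minimal $A$-free resolution of
$k$ and in the series
\[
P^A_k(\xx,t)=\sum_{i,\alpha}\dim_k\Tor^A_i(k,k)_\alpha\,\xx^\alpha t^i,
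\qquad
\Hilb_A(\xx,t)=\sum_\alpha\dim_kA_\alpha\,\xx^\alpha t^{|\alpha|}.
\]
For $I\subseteq G$ let $m_I$ be the least common multiple of $I$. Join two
elements of $I$ when they have a common factor, and let $\cl(I)$ count the
components of this graph. We call $I$ \emph{connected} if $\cl(I)=1$.

Charalambous and Reeves \cite{CR} predicted a formula
\begin{equation}\label{eq:CR}
P^A_k(\xx,t)=\frac{\prod_{i=1}^n(1+x_it)}
{\sum_{I\in U}(-1)^{\cl(I)}\,m_I\,t^{\cl(I)+|I|}}
\end{equation}
for some family $U$ of subsets of $G$, and established it when the Taylor
resolution is minimal. J\"ollenbeck \cite{J} used Morse matchings to specify
$U$ and a partially commutative algebra $R$, and conjectured that the minimal
resolution of $k$ has a basis indexed by pairs consisting of a set of variables
and a monomial of $R$ \cite[Conjecture 4.2]{J}. His main results prove this
when the Koszul homology is an M-ring that lifts multiplicatively to the
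cycles \cite[Theorem 7.2]{J}, and when $\aaf$ is generated in degree two
\cite[Theorem 7.6]{J}. The first proof relies on a resolution of Fr\"oberg
\cite{Fr79}. The second relies on a resolution from \cite{JW} and a bijection
built in four stages. We prove the conjecture without either hypothesis
(Theorem \ref{main}).

Section \ref{sec:acyclic} records two elementary tests for acyclicity.

In Section \ref{sec:taylor} we describe the complex of connected sets as a
quotient of the Taylor resolution, and check that its homology counts the
generators of J\"ollenbeck's algebra.

Section \ref{sec:series} states the theorem and derives the two series.

Section \ref{sec:proof} contains the proof. It uses only Lemma \ref{tests},
Subsection \ref{sub:taylor}, the bar construction and the K\"unneth formula.

In Section \ref{sec:golod} we explain why the statements of \cite{J} on Koszul
homology and Golod rings are not reproved here.

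The theorem itself is known: Berglund and J\"ollenbeck \cite{BJ} deduced it from
earlier work of Berglund. By the identity of Cartier and Foata \cite{CF} it is
equivalent to Berglund's formula for $P^A_k$ \cite[Theorem 1]{Be}, and the
complexes $V_u$ below are his. The proof in \cite{Be} polarizes $\aaf$,
invokes Backelin's theorem \cite{Ba} that the denominator is then a squarefree
polynomial, expresses it through deviations by means of acyclic closures, and
computes the squarefree deviations from a minimal model. None of these steps
is needed here, and rationality of $P^A_k$ comes out as a consequence. In
degree two one can also obtain the series from Fr\"oberg's theorem \cite{Fr75}
that $A$ is Koszul; we do not assume that theorem either.

Several of our tools have a history. The product on the Taylor resolution is
due to Gemeda \cite{Ge}, and Avramov \cite{Av} used it to study $P_k^A$.
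Lemma \ref{key} is a chain-level form of the Koszul property in \cite{Fr75},
proved by merging and splitting bars in the manner of \cite{JW,Sk}.
Lexicographic normal forms of partially commutative words appear in \cite{AK}.
What we add is the observation that projecting onto normal words is a chain
map, provided the normal form is chosen by multidegrees alone. Because of this
no differential has to be transferred or minimized.

\section{Two Tests for Acyclicity}\label{sec:acyclic}

We write multidegrees as monomials. Every complex in this paper is
finite-dimensional in each multidegree, and we apply the following lemma one
multidegree at a time. Its second part is the only piece of Morse theory that
the proof of Theorem \ref{main} needs.

\begin{Lem}\label{tests}
Let $(C,d)$ be a finite-dimensional complex of vector spaces with a homogeneous
basis $X$. Each of the following conditions implies that $C$ is acyclic.
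\begin{enumerate}
\item There is a weight $X\to\mathbb Z$ which no term of $d$ raises, and
$(C,d_0)$ is acyclic, where $d_0$ is the weight-preserving part of $d$.
\item There are a partition $X=X'\sqcup X''$, a bijection $\mu\colon X'\to X''$
and a function $p\colon X'\to\mathbb Z$ such that, for each $c\in X'$, the
$X''$-part of $dc$ is $\pm\mu(c)$ plus a combination of elements $\mu(c')$ with
$p(c')>p(c)$.
\end{enumerate}
\end{Lem}

\begin{proof}
In case (1) the weight gives a finite filtration with acyclic quotients. In case
(2) the matrix of $d$ has an invertible triangular submatrix of size
$\frac12\dim C$, so $\dim H(C)=\dim C-2\rank d\le0$.
\end{proof}

\section{Connected Sets in the Taylor Resolution}\label{sec:taylor}

\subsection{The Taylor Algebra and Its Indecomposables}\label{sub:taylor}

Order $G$ linearly. Consider the exterior algebra over $S$ on symbols $e_m$,
$m\in G$, of homological degree one, with the $S$-linear derivation
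$\partial e_m=1$. Write $e_I$ for the ordered product of the $e_m$ with $m\in I$.
The Taylor resolution $T$ is the differential graded subalgebra with $k$-basis
\[
u\,e_I\qquad(I\subseteq G,\ u\text{ a monomial divisible by }m_I),
\]
where $ue_I$ has multidegree $u$. In multidegree $u$ we see the augmented chain
complex of the simplex on the generators dividing $u$. It is acyclic if
$u\in\aaf$ and equals $ku$ otherwise. Hence setting all $e_m$ equal to zero
gives a quasi-isomorphism of differential graded algebras $T\to A$. Let $T_+$
and $A_+$ denote the parts of multidegree different from $1$.

\begin{Def}
The \emph{letters} are the variables $x_1,\dots,x_n$ and the elements
$y_I=m_Ie_I$ with $I$ connected. Two letters, possibly equal, are
\emph{compatible} if one of them is a variable or if their multidegrees are
coprime. A \emph{block} is a nonempty finite multiset of pairwise compatible
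letters. Thus only variables can be repeated in a block.
\end{Def}

To a basis element $ue_I$ of $T_+$ assign the variables of $u/m_I$, with
multiplicity, and the letters $y_J$ for the components $J$ of $I$. This is a
bijection between the basis of $T_+$ and the blocks, and we identify the two.
Up to sign, a block is the product of its letters.

A letter is not, up to sign, a product of two blocks. This is clear for
variables. If $y_I=\pm(ue_J)(ve_K)$ with $u,v\ne1$, then $m_Jm_K$ divides
$uv=m_I=\lcm(m_J,m_K)$. So $m_J=u$ and $m_K=v$ are coprime, and $I=J\cup K$ is
disconnected, a contradiction. Therefore $T_+^2$ is spanned by the blocks with
at least two letters. It is a subcomplex by the Leibniz rule, and the quotient
complex
\[
V=T_+/T_+^2=\bigoplus_uV_u
\]
has the letters as a basis. Here $V_{x_i}=kx_i$. For $\deg u\ge2$, the complex
$V_u$ has one basis element of homological degree $|I|$ for each connected $I$
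with $m_I=u$. Its differential is the simplicial boundary, with all terms
omitted that are disconnected or have a smaller least common multiple.

\begin{Def}
A family $\Cc$ of connected subsets of $G$ is \emph{basic} if, for all $i$ and
all $u$ of degree at least two, exactly $\dim_kH_i(V_u)$ of its members satisfy
$|I|=i$ and $m_I=u$.
\end{Def}

The rest of this section shows that the families used in \cite{J} are basic.

\subsection{Comparison with Standard Matchings}

The complex $T\otimes_Sk$ has the subsets of $G$ as a basis. Write $[I:J]$ for
the coefficients of its differential. If $[I:J]\ne0$, then \emph{cancelling}
$I\to J$ means deleting $I$ and $J$ and replacing each remaining coefficient by
\begin{equation}\label{eq:cancel}
[P:Q]-\frac{[P:J]\,[I:Q]}{[I:J]}.
\end{equation}
This is Gaussian elimination and preserves homology. The Morse complex of an
acyclic matching is obtained by cancelling its edges in turn.

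The first sequence $\Mmc_1$ of a standard matching, as constructed in
\cite[Section 3.1]{J}, is a succession of cancellations such that
\begin{enumerate}
\item[(M1)] each cancelled pair has $\cl(I)=\cl(J)$;
\item[(M2)] at the end, $[I:J]=0$ for all surviving connected sets $I,J$;
\item[(M3)] a set survives if and only if all its components survive.
\end{enumerate}
The later sequences play no role in the conjecture.

\begin{Prop}\label{matching}
For any succession of cancellations satisfying \textup{(M1)} and \textup{(M2)},
the surviving connected sets form a basic family. In particular, basic
families exist.
\end{Prop}

\begin{proof}
Fix a multidegree $u$ with $\deg u\ge2$. Initially the disconnected sets span a
subcomplex with quotient $V_u$; that is, $[P:Q]=0$ for $P$ disconnected and $Q$
connected. If we cancel a disconnected pair, then $[I:Q]=0$ in
\eqref{eq:cancel} for all connected $Q$. So this vanishing persists and the
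quotient is unchanged. If we cancel a connected pair, then $[P:J]=0$ for all
disconnected $P$. So the vanishing again persists, and the quotient undergoes
the same cancellation. Thus the quotient always has homology $H(V_u)$, and by
(M2) its final differential is zero. For existence, cancel connected pairs for
as long as possible.
\end{proof}

\subsection{Ideals Generated in Degree Two}

Let $\aaf$ be squarefree and quadratic, so that $G$ is the ordered edge set of a
graph. Call $f\in G$ \emph{closing} for $I$ if the ends of $f$ are joined by a
path in $I$ whose edges are all smaller than $f$. A set without closing edges
is an \emph{nbc-set}. The proof of \cite[Theorem 7.6]{J} works with these sets,
and Whitney's argument \cite{Wh} applies to them.

\begin{Prop}\label{nbc}
The connected nbc-sets form a basic family.
\end{Prop}

\begin{proof}
Deleting an edge creates no closing edges, so the connected nbc-sets with
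$m_I=u$ span a subcomplex of $V_u$. They are trees with $\deg u-1$ edges, so its
differential is zero. On the quotient, weight each set by its largest closing
edge. Adding or deleting a closing edge changes neither $m_I$, nor
connectedness, nor the set of closing edges. Hence the part of weight $f$ is
acyclic by Lemma \ref{tests}(2), with $\mu(I)=I\setminus\{f\}$ for $I\ni f$.
By Lemma \ref{tests}(1) the quotient is acyclic.
\end{proof}

\section{The Minimal Resolution and the Two Series}\label{sec:series}

Fix a basic family $\Cc$. For $I\in\Cc$ let $Y_I$ have homological degree
$|Y_I|=|I|+1$ and multidegree $m_I$, and put
\[
R=k\langle Y_I:I\in\Cc\rangle\big/
\big\langle Y_IY_J-(-1)^{|Y_I||Y_J|}Y_JY_I:\gcd(m_I,m_J)=1\big\rangle .
\]
For the family in Proposition \ref{matching} this is the algebra of
\cite[Section 4]{J}.

Two words in the letters are \emph{equivalent} if they differ by exchanges of
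adjacent compatible letters. An equivalence class is a \emph{trace}. The traces
in the letters $y_I$, $I\in\Cc$, index a basis of $R$. Indeed, the sign relating
two equivalent words in $R$ is the Koszul sign of a permutation, and the two
words determine this permutation because equal letters $y_I$ never pass each
other.

Let $\Lambda$ be the exterior algebra on $n$ generators of homological degree
one and multidegrees $x_1,\dots,x_n$.

\begin{Thm}\label{main}
Over every field $k$, and for every monomial ideal $\aaf$ generated in degrees
at least two, there is an isomorphism of vector spaces
\[
\Tor^A(k,k)\cong\Lambda\otimes_kR
\]
preserving homological degree and multidegree. Equivalently, the modules in the
minimal multigraded $A$-free resolution of $k$ are
$F_i\cong A\otimes_k(\Lambda\otimes_kR)_i$.
\end{Thm}

This is \cite[Conjecture 4.2]{J}, so it contains \cite[Theorems 7.2 and 7.6]{J}.
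We first derive the formulas called (P) and (H) there.

\begin{Cor}\label{series}
Let $U$ consist of the subsets of $G$, including $\emptyset$, all of whose
components lie in $\Cc$. Then \eqref{eq:CR} holds, and
\[
\Hilb_A(\xx,t)=\frac{\sum_{I\in U}(-1)^{|I|}\,m_I\,t^{\deg m_I}}
{\prod_{i=1}^n(1-x_it)}.
\]
One may take for $U$ the sets surviving $\Mmc_1$ or, in the squarefree quadratic
case, the nbc-sets.
\end{Cor}

\begin{proof}
By \cite{CF}, the generating function of a free partially commutative monoid is
the inverse of $\sum_F(-1)^{|F|}\prod_{a\in F}a$, where $F$ ranges over the sets
of distinct, pairwise commuting generators. For the letters $y_I$, $I\in\Cc$,
these sets are the sets of components of the members of $U$. Substituting
$m_It^{|I|+1}$ for $y_I$ gives \eqref{eq:CR}. The Euler characteristic of the
minimal resolution gives $\Hilb_A(\xx,1)P^A_k(\xx,-1)=1$, and replacing $x_i$ by
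$x_it$ yields the second formula. The last assertion follows from (M3) and
Propositions \ref{matching} and \ref{nbc}.
\end{proof}

\begin{Rem}\label{conventions}
Our conventions lose no case of the conjecture. The exclusion of linear
generators is tacit in \cite{J}: for $A=k[x]/(x)$ the conjectured series would
be $(1+xt)/(1-xt^2)$ instead of $1$. Condition (M2) belongs to the construction
in \cite{J} but is not repeated in \cite[Definition 3.1]{J}. If it fails, the
proof of Proposition \ref{matching} shows that too many connected sets survive,
and by Theorem \ref{main} the conjectured isomorphism cannot hold.

In degree two, (M2) also follows from that definition, because every connected
survivor of $\Mmc_1$ has $|I|=\deg m_I-1$. To see this, put $u=m_I$ and note that
connectedness gives $|I|\ge\deg u-1$. By (M3) and induction on $\deg u$,
disconnected survivors of multidegree $u$ have at most $\deg u-2$ elements. The
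later sequences cancel only pairs whose smaller set is disconnected, and they
end in the minimal resolution. So $|I|\ge\deg u$ would contradict the vanishing
of $\Tor^S_i(A,k)_u$ for $i\ge\deg u$.
\end{Rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The Bar Construction}

For $E=T$ or $E=A$ let $B(E)=\bigoplus_{r\ge0}(sE_+)^{\otimes r}$ be the reduced
bar construction over $k$, where $s$ raises homological degree by one
\cite[Chapter X]{ML}. With $\epsilon_j=\sum_{i\le j}(|b_i|+1)$, where $|b_i|$ is
the homological degree, its differential is
\[
d[b_1|\cdots|b_r]=
\sum_{j=1}^{r-1}(-1)^{\epsilon_j}[\cdots|b_jb_{j+1}|\cdots]
-\sum_{j=1}^{r}(-1)^{\epsilon_{j-1}}[\cdots|\partial b_j|\cdots].
\]
Filtering by $r$ and using the K\"unneth formula, we see that $B(T)\to B(A)$ is a
quasi-isomorphism. Hence
\begin{equation}\label{eq:bar}
H(B(T))\cong H(B(A))=\Tor^A(k,k).
\end{equation}

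A basis of $B(T)$ is given by the sequences of blocks, which we call
\emph{cells}. Give the block $ue_I$ the weight $|I|+\deg m_I$, and give a cell the
sum of the weights of its blocks. Every term of $\partial$ lowers the weight. If
$m_I$ and $m_J$ have a common factor, the product $(ue_I)(ve_J)$ is zero or has
smaller weight than its two factors together. If they are coprime, the product
preserves weight and is, up to sign, the multiset union of the two blocks. So
$d$ never raises the weight, and its weight-preserving part $d_0$ is the signed
sum of all ways to \emph{merge two adjacent blocks whose union is a block}.

Writing out the blocks of a cell one after another gives a well-defined trace,
which merging does not change. Thus $(B(T),d_0)=\bigoplus_\tau C_\tau$, where
$C_\tau$ is spanned by the cells of trace $\tau$.

\begin{Lem}\label{key}
Let $\tau$ be a trace.
\begin{enumerate}
\item If some variable occurs more than once in $\tau$, then $C_\tau$ is acyclic.
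\item Otherwise, for any word $a_1\cdots a_r$ in $\tau$, the cells other than
$[a_1|\cdots|a_r]$ span an acyclic subcomplex of $C_\tau$.
\end{enumerate}
\end{Lem}

\begin{proof}
The empty trace is trivial. Let $a$ be a repeated variable in case (1), and let
$a=a_1$ in case (2). In both cases $\tau$ contains a word $aw$. In every word of
$\tau$, the letters before the first $a$ are compatible with $a$, and deleting
that $a$ leaves a word equivalent to $w$. Indeed, both properties are preserved
by an exchange.

For a cell $c$ let $p(c)$ be the position of the first block containing $a$. Put
$c$ in $X'$ if this block is $a$ alone, and in $X''$ otherwise. For $c\in X'$, a
merge not involving this block gives a cell of $X'$. So the $X''$-part of $d_0c$
is
\[
\pm\lambda(c)\pm\rho(c),
\]
where $\lambda$ and $\rho$ merge this block with its left and right neighbor
respectively, and are zero when that is impossible. When nonzero, they satisfy
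$p(\lambda(c))=p(c)-1$ and $p(\rho(c))=p(c)$. Hence $\rho(c)=\lambda(c')\ne0$ forces
$p(c')=p(c)+1$. By Lemma \ref{tests}(2), applied with $p$ or $-p$, a subcomplex
spanned by cells is therefore acyclic as soon as $\lambda$ or $\rho$ maps its
cells in $X'$ bijectively to its cells in $X''$.

(1) For $c\in X'$ the right neighbor exists, since another $a$ follows. The merge
is allowed, since $a$ is a variable. So $\rho\colon X'\to X''$ is defined
everywhere, and it is a bijection: its inverse splits one copy of $a$ off to the
left of the first block containing $a$.

(2) The given cells span a subcomplex $D$, because a merge creates a block with
at least two letters. For the same reason the cells whose first block is not $a$
alone span a subcomplex $N\subseteq D$. The quotient $D/N$ has the basis $[a|c]$,
where $c$ ranges over the cells with the trace of $a_2\cdots a_r$, other than
$[a_2|\cdots|a_r]$. Up to an overall sign its differential is $d_0$ applied to $c$.
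So $D/N$ is acyclic by induction on $r$.

For a cell of $N$ in $X'$, the left neighbor exists and its letters are
compatible with $a$, so $\lambda$ is defined. Conversely, given a cell in $X''$,
split $a$ off to the right of the first block containing it. The rest of that
block contains no $a$, because in case (2) no block has a repeated letter. This
inverts $\lambda$. Hence $N$ is acyclic, and so is $D$.
\end{proof}

\subsection{Projection onto Normal Words}

The \emph{type} of a word is the sequence of the multidegrees of its letters.
The variables are exactly the letters of total degree one, so compatibility
depends only on multidegrees. Distinct letters of the same multidegree are
incompatible and never pass each other. Hence distinct words in one trace have
distinct types.

Order the monomials linearly. Call a word \emph{normal} if it repeats no variable
and its type is lexicographically least among the words equivalent to it. Each
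trace without a repeated variable contains exactly one normal word. Moreover,
whether a word is normal depends only on its type, so we may speak of normal
types.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the surjections
\[
B(T)\longrightarrow\bigoplus_{r\ge0}(sV)^{\otimes r}\longrightarrow
W:=\bigoplus_{(u_1,\dots,u_r)\text{ normal}}sV_{u_1}\otimes\cdots\otimes sV_{u_r},
\]
where the last two spaces carry the tensor product differential. The first map
is induced by $T_+\to V$. It is a chain map because it kills every term
containing a product $b_jb_{j+1}$. The second is the projection of a complex onto
a direct summand.

The kernel $K$ of the composite is thus a subcomplex. It is spanned by all cells
except the $[a_1|\cdots|a_r]$ with $a_1\cdots a_r$ a normal word. So $(K,d_0)$ is a
direct sum of the acyclic complexes of Lemma \ref{key}, one for each trace, and
$K$ is acyclic by Lemma \ref{tests}(1). Now \eqref{eq:bar} and the K\"unneth
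formula give
\[
\Tor^A(k,k)\cong H(W)\cong
\bigoplus_{(u_1,\dots,u_r)\text{ normal}}
sH(V_{u_1})\otimes\cdots\otimes sH(V_{u_r}).
\]
Since $\Cc$ is basic, $H(V)$ has a basis indexed by the variables and the letters
$y_I$ with $I\in\Cc$, with matching degrees. The right side therefore has a basis
indexed by the normal words in these letters, or equivalently by their traces
without repeated variables. Variables are compatible with all letters, so such a
trace amounts to a set of variables together with a trace in the $y_I$,
$I\in\Cc$. These pairs index a basis of $\Lambda\otimes_kR$. After the shift $s$,
the letters $x_i$ and $y_I$ have homological degrees $1$ and $|I|+1$, so the
gradings agree.
\end{proof}

\section{Remarks on Koszul Homology and the Golod Property}\label{sec:golod}

We have not used the description of the Koszul homology in \cite[Section 5]{J},
and it cannot hold for every monomial ideal. It asserts that this algebra is
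generated by the classes of the surviving connected sets. In degree two these
lie in the linear strand, by Remark \ref{conventions}. For the edge ideal of the
$7$-cycle, however, the linear strand does not generate
\cite[Theorem 3.15]{BDGMS}.

Finally, \cite[Theorems 8.1 and 8.5]{J} assert that a ring with property (P) is
Golod if the product on its Koszul homology is trivial, or if $\aaf$ satisfies
the strong gcd-condition. Property (P) always holds, by Corollary \ref{series}.
These two assertions are therefore refuted by the examples of Katth\"an \cite{Ka}
and De Stefani \cite{DS}, respectively. The proof above is independent of them,
and of the existence of a full standard matching.

\end{document}
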